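\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\n}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Sp}{{\rm Spin}(7)}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Vol}{\mathrm{Vol}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\newcommand{\ii}{\sqrt{-1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

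\title[Non-existence and non-compactness for dDT connections]
{Non-existence and non-compactness for deformed Donaldson--Thomas connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every Hermitian line bundle over a compact holonomy $G_2$-manifold carries a deformed
Donaldson--Thomas (dDT) connection once the metric is scaled up far enough, and it has been
proposed to build enumerative and Floer-type invariants from these connections.
We show that this picture breaks down when the metric is scaled down.

(1) On a compact holonomy $\Sp$-manifold, dDT connections obey a Chern number inequality.
On one such manifold, no nontrivial line bundle admits a dDT connection at small radius.

(2) There is a line bundle over a compact holonomy $G_2$-manifold whose number of dDT
connections is one at large radius and is never odd at small radius. On a compact
$G_2$-manifold with $b^1=0$, this number can drop from one to zero.

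(3) In the examples of (2), compactness fails along every path of coclosed $G_2$-structures
from large to small radius. The $\varepsilon$-regularity theorem for the mirror volume is
false as well.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $X$ be a connected manifold, either of dimension 7 with a $G_2$-structure $\varphi$ or
of dimension 8 with a $\Sp$-structure $\Phi$. The model forms are recalled in
Appendix \ref{app}. We set $\psi=*\varphi$, and we call $X$ a $G_2$- or $\Sp$-manifold when
the structure is torsion-free. For a Hermitian connection $\n$ on a Hermitian line bundle
$L\to X$, we work with the real closed 2-form $E_\n=-\ii F_\n$, which represents
$-2\pi c_1(L)$.

\begin{definition}[\cite{LL,KYfm}]
We say that $\n$ is a \textbf{deformed Donaldson--Thomas (dDT) connection} if $E=E_\n$ solves
\begin{align}
E\wedge\psi&=\tfrac16E^3 &&\text{in the $G_2$ case}, \label{eq:G2}\\
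\pi^2_7\left(E-\tfrac16*E^3\right)=0,\quad \pi^4_7(E^2)&=0 &&\text{in the $\Sp$ case}.
\label{eq:Spin7}
\end{align}
Here $\pi^k_7$ is the projection onto the 7-dimensional component of the $k$-forms.
The set of gauge equivalence classes of dDT connections is denoted by $\cM(L,\varphi)$ or
$\cM(L,\Phi)$.
\end{definition}

Lee and Leung \cite{LL} found these connections as mirrors of calibrated cycles.
Kawai and Yamamoto showed that they minimize a ``mirror volume'' \cite{KYmirror}, and that
$\cM(L,\varphi)$ has expected dimension $b^1(X)$ and, when unobstructed, a canonical
orientation \cite{KYdef}. Unlike the instanton equations, the dDT equations depend on the
radius $r$ in
\[
\varphi_r=r^3\varphi,\qquad \Phi_r=r^4\Phi .
\]
Indeed, $E$ is a solution at radius $r$ exactly when $r^{-2}E$ is a solution at radius $1$.
Kawai \cite{Kobs} proved that $\cM(L,\varphi_r)\neq\emptyset$ for large $r$ on a compact
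holonomy $G_2$-manifold.

These works raise three questions.
\begin{itemize}
\item Do dDT connections exist without the assumption of large radius?
\item Can one count them \cite{KYdef,Kmon}, or form a Floer homology from them \cite{Kobs},
to obtain a deformation invariant?
\item Do they satisfy $\varepsilon$-regularity and compactness theorems
\cite[Section 1]{Kmon}?
\end{itemize}
The obstruction to existence in \cite[Section 3.3]{KYdef} never applies to a $G_2$-manifold
with $b^1=0$, and the disconnected moduli spaces of Lotay and Oliveira \cite{LO} occur for
structures with torsion. We give counterexamples for all three questions in the torsion-free
setting. \\

The sections are arranged as follows. Section \ref{sec:large} is preparatory. There we check
that the moduli space is one point at large radius, which is the value that any deformation
invariant count would have to keep. In Section \ref{sec:spin7} we prove an obstruction in the
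$\Sp$ case, and we show that it is effective with full holonomy.

\begin{theorem}[Theorems \ref{thm:chern} and \ref{thm:spin7}] \label{main1}
Let $(X,\Phi)$ be a compact holonomy $\Sp$-manifold. If a nontrivial line bundle $L$ admits a
dDT connection, then
\[
3\pi^2\int_X c_1(L)^4>\int_X c_1(L)^2\cup[\Phi].
\]
There is a compact holonomy $\Sp$-manifold on which, for all small $r$, no nontrivial line
bundle admits a dDT connection with respect to $\Phi_r$, or with respect to any
$\Sp$-structure $C^0$-close to $\Phi_r$.
\end{theorem}

There is no quartic Chern number in dimension 7. In Section \ref{sec:G2} we use
coassociative submanifolds instead.

\begin{theorem}[Theorems \ref{thm:barely} and \ref{thm:G2}] \label{main2}
\leavevmode
\begin{enumerate}
\item There are a compact $G_2$-manifold $(X,\varphi)$ with $b^1(X)=0$ and a line bundle $L$
such that $\cM(L,\varphi_r)$ is one nondegenerate point for large $r$ and is empty for
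small $r$.
\item There are a compact holonomy $G_2$-manifold $(X,\varphi)$ and a line bundle $L$ such
that $\cM(L,\varphi_r)$ is one nondegenerate point for large $r$ and carries a fixed point free
involution for small $r$.
\end{enumerate}
\end{theorem}

Thus the number of dDT connections on a holonomy $G_2$-manifold is not a deformation
invariant, even modulo 2. In case (1), a Floer complex generated by dDT connections has rank
one at large radius and vanishes at small radius. In case (2), either existence or uniqueness
fails at each small radius. We do not determine which, so non-existence with holonomy exactly
$G_2$ remains open. Our results also leave room for invariants that include other objects
besides dDT connections, in the spirit of \cite{DS}.

In Section \ref{sec:cpt} we turn to compactness. Write
$v(E)=\sqrt{\det(\mathrm{id}+E^\sharp)}$ for the density of the mirror volume, where
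$E^\sharp$ is the skew-symmetric endomorphism corresponding to $E$.

\begin{theorem}[Theorems \ref{thm:noncpt} and \ref{thm:eps}] \label{main3}
\leavevmode
\begin{enumerate}
\item In both examples of Theorem \ref{main2}, the curvatures of dDT connections are unbounded
in $C^1$ along every path of coclosed $G_2$-structures from large to small radius.
\item On the unit ball $B_1\subset\R^7$ there are smooth dDT connections $\n_n$ with
\[
\int_{B_1}(v(E_{\n_n})-1)\,\vol\to0,\qquad \sup_{B_{1/2}}|F_{\n_n}|\to\infty .
\]
\end{enumerate}
\end{theorem}

Our obstructions are modelled on those for the deformed Hermitian Yang--Mills (dHYM) equation.
Chern number inequalities for that equation were found by Collins, Xie and Yau \cite{CXY} and
by Han and Jin \cite{HJ}, and obstructions from subvarieties by Collins, Jacob and Yau
\cite{CJY}. Those results mainly concern supercritical phase, whereas the dDT connections here
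correspond to the subcritical phase $0$. The manifolds of exceptional holonomy that we use
come from Joyce's constructions \cite{Joyce96,Joyce99,Joyce}. All pointwise statements are
proved in Appendix \ref{app}.

\section{The count at large radius} \label{sec:large}

In this section $X$ is compact, and is either a $G_2$-manifold with $b^1(X)=0$ or a holonomy
$\Sp$-manifold. Let $\Xi$ stand for $\varphi$ or $\Phi$, and let $\fg\subset\Lambda^2$ stand
for $\fg_2$ or $\mathfrak{spin}(7)$. Decompose a 2-form as $A=A_7+A_\fg$ and put
\begin{equation} \label{eq:q}
q(A)=-*(\Xi\wedge A^2)=|A_\fg|^2-m|A_7|^2,
\end{equation}
where $m=2$ for $G_2$ and $m=3$ for $\Sp$. If $A$ is closed, then $\int_Xq(A)\vol$ depends
only on $[A]$.

In both cases $b^1(X)=0$ and every harmonic 2-form lies in $\fg$
\cite[Sections 10.2 and 10.6]{Joyce}. Hence $\n\mapsto E_\n$ identifies the moduli space with
the set of closed solutions in the class $-2\pi c_1(L)$. If $H$ is the harmonic form in this
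class, then
\begin{equation} \label{eq:hodge}
\int_Xq(E_\n)\,\vol=-4\pi^2\int_Xc_1(L)^2\cup[\Xi]=\|H\|_{L^2}^2\geq0 .
\end{equation}

By \eqref{eq:phase}, every solution satisfies $1+\frac12q(E)+\frac1{24}*E^4=\pm v(E)$.
Following \cite{Kobs}, we call it \textbf{almost calibrated} if the sign is $+$.

In the $G_2$ case we use the following gauge-fixed equation. Let $\Omega^0_0$ be the space of
functions of mean zero, and let $\cB$, $\cB'$ be the $C^{1,1/2}$ and $C^{0,1/2}$ versions of
$\Omega^1\oplus\Omega^0_0$. For the 4-form $\psi'$ of a coclosed $G_2$-structure, define
$\cF_{\psi'}:\cB\to\cB'$ by
\begin{equation} \label{eq:F}
\cF_{\psi'}(a,f)=\left(*\left(E\wedge\psi'-\tfrac16E^3\right)+df,\ d^*a\right),
\qquad E=H+da,
\end{equation}
where $*$ and $d^*$ belong to the fixed structure $\varphi$. At a zero we have $d^*df=0$, so
$f=0$ and $E$ solves \eqref{eq:G2} for $\psi'$. The linearization at a zero is
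\[
(b,h)\mapsto\left(*\left(db\wedge\left(\psi'-\tfrac12E^2\right)\right)+dh,\ d^*b\right).
\]
It is formally self-adjoint, and it is elliptic by Lemma \ref{lem:G2} (1); compare
\cite[Section 3.3]{KYdef}. So the zeros are smooth, they correspond bijectively to points of
the moduli space, and the linearization is Fredholm of index $0$. We call a zero
\textbf{nondegenerate} if the linearization is invertible.

\begin{proposition} \label{prop:large}
Let $L\to X$ be any Hermitian line bundle.
\begin{enumerate}
\item At every radius, all dDT connections on $L$ are almost calibrated.
\item For large $r$, the moduli space at radius $r$ is a single point. In the $G_2$ case this
point is nondegenerate.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We may take $r=1$. The sign in the definition is constant on $X$. If it were negative,
Lemma \ref{lem:ineq} (1) would give $q(E_\n)<0$ everywhere, contrary to \eqref{eq:hodge}.

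(2) For existence we follow \cite[Section 2]{Kobs}. Put $s=r^{-4}$ and $E=H+da$. In the $G_2$
case, dividing $f$ and the first component of $\cF_{r^4\psi}$ by $r^4$ gives the map
\[
(a,f)\mapsto\left(*\left(E\wedge\psi-\tfrac s6E^3\right)+df,\ d^*a\right).
\]
At $s=0$ it is linear of index $0$. An element of its kernel has $f=0$ and $(da)_7=0$, so
$\|da\|_{L^2}^2=\int_Xq(da)\vol=0$ and $a=0$. Thus it is invertible.

In the $\Sp$ case we use
\[
a\mapsto\left(\pi^2_7\left(E-\tfrac s6*E^3\right),\ d^*a\right)\in\Omega^2_7\oplus\Omega^0_0 .
\]
At $s=0$ this is the Dirac operator $\Omega^1\to\Omega^2_7\oplus\Omega^0$, up to constant
factors. Harmonic spinors on $X$ are parallel and the holonomy is $\Sp$, so this map is also
invertible.

The implicit function theorem and elliptic regularity give smooth zeros for small $s$, whose
curvatures $E_s$ are uniformly bounded. Hence $r^{-2}E_s\to0$ uniformly. In the $\Sp$ case the
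second equation of \eqref{eq:Spin7} then follows from Lemma \ref{lem:normal} (2).

Finally, let $E$ be any solution at radius $r$ in the class of $H$. For large $r$, part (1)
and Lemma \ref{lem:mono} show that $q(E-E_s)>0$ wherever $E\neq E_s$. Since $E-E_s$ is exact,
the integral of this function is zero. Therefore $E=E_s$.
\end{proof}

\section{A Chern number inequality} \label{sec:spin7}

In this section we show that the solution of Proposition \ref{prop:large} can disappear on a
holonomy $\Sp$-manifold. Such a compact manifold is simply connected, so a line bundle on it
is nontrivial exactly when its real first Chern class is nonzero.

\begin{theorem} \label{thm:chern}
Let $(X,\Phi)$ be a compact holonomy $\Sp$-manifold and $L$ a nontrivial line bundle.
Put $c=c_1(L)$.
\begin{enumerate}
\item If $L$ admits a dDT connection, then $3\pi^2\int_Xc^4>\int_Xc^2\cup[\Phi]$.
\item Let $\Phi'$ be a $\Sp$-structure, possibly with torsion, such that
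$|\Phi-\Phi'|\leq1/6$ in the metric of $\Phi'$. If $L$ admits a dDT connection with respect to
$\Phi'$, then $3\pi^2\int_Xc^4>2\int_Xc^2\cup[\Phi]$.
\end{enumerate}
In particular, if $\int_Xc^4<0$, then $\cM(L,\Phi_r)=\emptyset$ whenever
\[
r^4\leq\frac{3\pi^2\int_Xc^4}{\int_Xc^2\cup[\Phi]} .
\]
\end{theorem}

\begin{proof}
(1) For $E=E_\n$, put $\sigma_2=\frac12*(\Phi\wedge E^2)$ and $\sigma_4=\frac1{24}*E^4$. Then
\[
\int_X\sigma_2\,\vol=2\pi^2\int_Xc^2\cup[\Phi],\qquad
\int_X\sigma_4\,\vol=\frac{2\pi^4}{3}\int_Xc^4 .
\]
By Proposition \ref{prop:large} (1) and Lemma \ref{lem:ineq} (2), we have
$9\sigma_4\geq\sigma_2$, with strict inequality wherever $E\neq0$. Integration gives (1).
The last assertion follows by applying (1) to $\Phi_r$, because $\int_Xc^2\cup[\Phi]<0$ by
\eqref{eq:hodge}.

(2) The two structures induce the same orientation. Define $*$, $\sigma_2$ and $\sigma_4$
using $\Phi'$, and put $\rho=\frac12*(\Phi\wedge E^2)$. Lemma \ref{lem:ineq} (3) gives
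$|\rho-\sigma_2|\leq\frac12|\sigma_2|$. The integral of $\rho$ is
$2\pi^2\int_Xc^2\cup[\Phi]<0$, so $\sigma_2<0$ somewhere. By Lemma \ref{lem:ineq} (1) and
connectedness, $E$ is almost calibrated. Thus $9\sigma_4\geq\sigma_2\geq2\rho$, and we
integrate as before.
\end{proof}

\begin{remark}
The mirror Cayley equality \cite{KYmirror} gives the necessary condition
\[
\left|\int_X(1-\sigma_2+\sigma_4)\,\vol\right|\geq\Vol(X).
\]
If $\int_Xc^4<0$, this excludes an interval of radii, but it is satisfied again as $r\to0$.
\end{remark}

\begin{theorem} \label{thm:spin7}
There is a compact holonomy $\Sp$-manifold $(X,\Phi)$ with the following properties. For each
$r>0$, only finitely many line bundles admit a dDT connection with respect to $\Phi_r$. For
small $r$, only the trivial bundle does. Both statements remain true for every
$\Sp$-structure $\Phi'$ with $|\Phi_r-\Phi'|\leq1/6$ in the metric of $\Phi'$.
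\end{theorem}

\begin{proof}
We use the following construction of Joyce \cite[Section 5]{Joyce99}. Let $Y$ be a compact
K\"ahler 4-orbifold with $c_1(Y)=0$, $h^{2,0}(Y)=0$ and simply connected smooth locus. Suppose
that its singular set is a nonempty finite set of points modelled on $\cx^4/\langle\ii\rangle$,
and is the fixed set of an antiholomorphic involution $\tau$. Then $Y/\langle\tau\rangle$ has a
resolution $X$ with holonomy $\Sp$, obtained by gluing in ALE spaces with $b^2=0$. Away from
the singular points, $X$ is oriented by the complex structure of $Y$.

As in \cite[Section 7]{Joyce99}, start with
\begin{gather*}
Y_0=\{z_0^{12}+z_1^{12}+z_2^{12}+z_3^{12}+z_4^3+z_5^3=0\}\subset\CP^5_{1,1,1,1,4,4},\\
\tau[z]=[\bar z_1,-\bar z_0,\bar z_3,-\bar z_2,\bar z_4,\bar z_5].
\end{gather*}
The singular points are $[0,0,0,0,1,w]$ with $w^3=-1$. The involution $\tau$ fixes only the
point with $w=-1$, and it exchanges the other two. Let $Y$ be the crepant blow-up of these two
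points. The construction applies to $Y$ and yields $X$.

The space $H^2(Y,\R)$ is spanned by the hyperplane class, on which $\tau^*=-1$, and the two
exceptional divisors, which $\tau$ exchanges. Hence $b^2(X)=1$ and $H^2(X,\Z)=\Z c_0$ for some
$c_0$. The two divisors descend to one embedded $\CP^3\subset X$ with normal bundle
$\mathcal O(-4)$. Its Poincar\'e dual has fourth power $(-4)^3<0$, so $\int_Xc_0^4<0$.

If $c_1(L)=kc_0\neq0$ and $L$ admits a dDT connection for $\Phi'$, then
Theorem \ref{thm:chern} (2) gives
\[
r^4>k^2\,\frac{3\pi^2\int_Xc_0^4}{2\int_Xc_0^2\cup[\Phi]} .
\]
The fraction is positive, and the assertions follow.
\end{proof}

\section{A coassociative obstruction} \label{sec:G2}

For the dHYM equation, one obtains obstructions by integrating over complex subvarieties.
Coassociative submanifolds play this role for the dDT equation, provided that the curvature
has a null vector normal to them. We orient them by $\psi$.

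\begin{lemma} \label{lem:coass}
Let $\n$ be an almost calibrated dDT connection on a line bundle $L$ over a $G_2$-manifold, and
let $C$ be a compact coassociative submanifold. Suppose that at each point of $C$ there is a
unit normal vector $u$ with $i(u)E_\n=0$. Then
\[
\Vol(C)>2\pi^2\int_Cc_1(L)^2 .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:G2} (3), the form $\psi-\frac12E_\n^2$ is positive on $C$. Integrate it
over $C$.
\end{proof}

We give two ways of producing the vector $u$. In both theorems below, the statement for large
$r$ is Proposition \ref{prop:large}.

\subsection{An example with $b^1=0$}

\begin{theorem} \label{thm:barely}
There are a compact $G_2$-manifold $(X,\varphi)$ with $b^1(X)=0$, a line bundle $L$ and
$r_0>0$ such that $\cM(L,\varphi_r)$ is one nondegenerate point for large $r$ and is empty for
$r\leq r_0$.
\end{theorem}

\begin{proof}
Let $S$ be the blow-up of $\CP^2$ at a real point. Denote its exceptional curve by $\Sigma$
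and the pullback of the hyperplane class by $h$. Choose a basis $s_1,\dots,s_9$ of sections of
the very ample bundle $K_S^{-1}$ consisting of real cubics. For a positive definite Hermitian
matrix $(A_{jk})$, set
\[
Y=\Big\{(z,w)\in S\times S\ \Big|\ \sum A_{jk}s_j(z)s_k(w)=0\Big\},\qquad
C=Y\cap(\Sigma\times S).
\]
Such matrices are Zariski dense among all complex matrices. By Bertini's theorem we may
therefore assume that $Y$ is a smooth 3-fold and $C$ a smooth surface. By adjunction and the
Lefschetz theorem, $Y$ is a simply connected Calabi--Yau 3-fold.

The antiholomorphic involution $\tau(z,w)=(\bar w,\bar z)$ preserves $Y$. It acts freely on
$Y$, because $\sum A_{jk}s_j(z)\overline{s_k(z)}>0$. Let $\omega$ be the Ricci-flat K\"ahler
form in the restriction of $c_1(S\times S)$. Uniqueness gives $\tau^*\omega=-\omega$. Choose
the normalized holomorphic volume form $\Omega$ so that $\tau^*\Omega=\bar\Omega$. Then
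$\varphi=dx\wedge\omega+\Re\Omega$ descends to
\[
X=(S^1\times Y)/\big((x,y)\sim(-x,\tau(y))\big),
\]
which has $b^1(X)=0$ and holonomy ${\rm SU}(3)\rtimes\Z_2$.

Let $h_1,h_2$ be the pullbacks of $h$ from the two factors, and let $c_1(L_1)=h_1$. The bundle
$L_1\otimes\tau^*L_1$ has first Chern class $h_1-h_2$ and descends to a bundle $L\to X$. Since
$h_1$ vanishes on $\Sigma\times S$,
\[
\int_C(h_1-h_2)^2=(-K_S\cdot\Sigma)\int_Sh^2=1 .
\]

Suppose that $L$ has a dDT connection at radius $r$. It is almost calibrated by
Proposition \ref{prop:large}. Let $E$ be the lift of its curvature to $S^1\times Y$. The
classes $[E]$ and $[\Re\Omega]$ both come from $Y$, so
$\int_{S^1\times Y}\Re\Omega\wedge E^2=0$. By Lemma \ref{lem:G2} (2), this forces
$i(\partial_x)E=0$. (This reduction to $Y$ is also proved in \cite{KYmirror}.) Now
Lemma \ref{lem:coass} applies to $\{0\}\times C$ and gives $r^4\Vol_\varphi(C)>2\pi^2$. So we
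may take $r_0^4=2\pi^2/\Vol_\varphi(C)$.
\end{proof}

\subsection{An example with holonomy $G_2$}

With full holonomy there is no parallel vector field, and we use a symmetry in its place.
An involution $\iota$ with $\iota^*\varphi=-\varphi$ is an orientation reversing isometry that
preserves $\psi$. Any 4-dimensional component of its fixed set is coassociative, since
$\varphi$ vanishes on it.

\begin{proposition} \label{prop:free}
Let $(X,\varphi)$ be a compact $G_2$-manifold with $b^1(X)=0$. Let $\iota$ be an involution
with $\iota^*\varphi=-\varphi$, and let $C$ be a 4-dimensional component of its fixed set. If
\[
\iota^*c_1(L)=c_1(L),\qquad r^4\Vol_\varphi(C)\leq2\pi^2\int_Cc_1(L)^2,
\]
then $E\mapsto\iota^*E$ is a fixed point free involution of $\cM(L,\varphi_r)$.
\end{proposition}

\begin{proof}
The map $\iota^*$ preserves both \eqref{eq:G2} and the class of $E$, so it acts on the moduli
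space. Suppose that $\iota^*E=E$. Along $C$, the differential of $\iota$ is $1$ on the tangent
bundle and $-1$ on the normal bundle. Hence $E(u,w)=0$ for $u$ normal and $w$ tangent. Each
normal space has dimension 3, so the restriction of $E$ to it has a unit null vector $u$.
Then $i(u)E=0$, and Proposition \ref{prop:large} (1) and Lemma \ref{lem:coass} contradict the
assumption on $r$.
\end{proof}

It remains to find a fixed coassociative submanifold on which an invariant class has positive
square. We obtain it as an exceptional $\CP^2$.

\begin{theorem} \label{thm:G2}
There are a compact holonomy $G_2$-manifold $(X,\varphi)$, an involution $\iota$ with
$\iota^*\varphi=-\varphi$, a line bundle $L$ and $r_0>0$ such that $\cM(L,\varphi_r)$ is one
nondegenerate point for large $r$, while $\iota$ acts freely on $\cM(L,\varphi_r)$ for
$r\leq r_0$.
\end{theorem}

\begin{proof}
Write $(x,y)\in\Im\mathbb H\oplus\mathbb H=\R^7$, where $x=x_1i+x_2j+x_3k$. Let
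$\eta_1,\eta_2,\eta_3$ be the K\"ahler forms on $\mathbb H$ of left multiplication by $i,j,k$.
The flat $G_2$-structure
\[
\varphi^0=dx_1\wedge dx_2\wedge dx_3-\sum_{a=1}^3 dx_a\wedge\eta_a
\]
is invariant under $(x,y)\mapsto(px\bar p,py)$ for every unit quaternion $p$. Put
$w=-\frac12(1+i+j+k)$, so that $w^3=1$ and conjugation by $w$ sends $i,j,k$ to $j,k,i$. Let
\[
\Lambda=\{x\in\Z^3\mid x_1+x_2+x_3\in2\Z\}\oplus(\Z i+\Z j+\Z k+\Z w),\qquad T^7=\R^7/\Lambda .
\]
The second summand is the ring of Hurwitz integers. Let $\Gamma$ be the group of
transformations of $T^7$ generated by
\begin{align*}
\alpha(x,y)&=\left((x_1+\tfrac12,\ \tfrac12-x_2,\ -x_3),\ -iy\right),\\
\beta(x,y)&=\left((-x_1,\ x_2+\tfrac12,\ \tfrac12-x_3),\ -jy\right),\\
\gamma(x,y)&=\left((x_3,\ x_1,\ x_2),\ wy\right).
\end{align*}
These maps preserve $\varphi^0$. On $T^7$ they commute with $\iota(x,y)=(-x,-y)$.

\begin{lemma} \label{lem:orb}
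The space $T^7/\Gamma$ has finite fundamental group. Its singular set is a disjoint union of
five circles with transverse model $\cx^3/\langle e^{2\pi\ii/3}\rangle$. The involution
$\iota$ maps each circle to itself and reverses its direction.
\end{lemma}

\begin{proof}
Put $\zeta(x,y)=(x+(1,1,1),-y)$. On $T^7$ we compute
\[
\alpha^2=\beta^2=(\alpha\beta)^2=\zeta,\qquad \zeta^2=\gamma^3=1,\qquad
\gamma\alpha\gamma^{-1}=\beta,\qquad\gamma\beta\gamma^{-1}=\beta\alpha .
\]
So $\Gamma=Q_8\rtimes\Z_3$ is the binary tetrahedral group. Its only involution is $\zeta$,
which acts freely. Hence every nontrivial stabilizer is conjugate to $\langle\gamma\rangle$.
The normalizer of this subgroup is $\langle\gamma,\zeta\rangle$, so the singular set is
${\rm Fix}(\gamma)/\langle\zeta\rangle$.

The set ${\rm Fix}(\gamma)$ consists of the circles $\ell\times\{y\}$. Here $\ell$ is the image
of $\R(1,1,1)$, and $y$ is one of the $|1-w|^4=9$ fixed points of $w$, all of which are
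3-torsion. On the normal space, $\gamma$ acts as an element of ${\rm SU}(3)$ of order 3 without
eigenvalue 1, and hence as a scalar. Both $\zeta$ and $\iota$ send $\ell\times\{y\}$ to
$\ell\times\{-y\}$. The first preserves the direction and the second reverses it. This proves
the statements about the singular set.

Let $\widetilde\Gamma$ be the lift of $\Gamma$ to $\R^7$, and let $N$ be the normal subgroup
generated by the elements with fixed points. Then $\pi_1(T^7/\Gamma)=\widetilde\Gamma/N$ by
\cite{Arm}. If $g$ is the linear part of a conjugate of $\gamma$, then taking commutators shows
that $N$ contains the translations $(1-g)\Lambda$. These $g$ have no common nonzero fixed
vector, so the translations span $\R^7$. Thus $N$ has finite index.
\end{proof}

A neighbourhood of each singular circle is a quotient $(\R\times B/\Z_3)/\Z$, where
$B\subset\cx^3$ is a small ball. In coordinates $(s,z)$ we have
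$\varphi^0=ds\wedge\omega^0+\Re\Omega$, with $\omega^0$ and $\Omega$ the standard forms. The
generator of $\Z$ acts by a translation in $s$ and an element of ${\rm SU}(3)$. By
Lemma \ref{lem:orb} and $\iota^*\varphi^0=-\varphi^0$,
\begin{equation} \label{eq:iota}
\iota(s,z)=(s_0-s,Uz),\qquad U\in{\rm U}(3),\quad\det U=-1 .
\end{equation}
Let $X$ be obtained by replacing $\cx^3/\Z_3$ with its blow-up $K_{\CP^2}$ along each circle.
Then $\iota$ lifts to $X$. The group $\pi_1(X)$ is finite, since $K_{\CP^2}$ is simply
connected.

Calabi's metrics \cite{Cal} give ${\rm U}(3)$-invariant Calabi--Yau structures on $K_{\CP^2}$
with holomorphic volume form $\Omega$. Off the zero section their K\"ahler forms are
$\omega^0+dd^cf_t$, where $f_t(z)=t^2f_1(z/t)$ is radial. On any fixed annulus, $f_t=O(t^6)$
together with its derivatives. Take a radial cutoff function $\kappa$, supported in $B$ and
equal to 1 near $0$, and set
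\[
\omega^t=\omega^0+dd^c(\kappa f_t),\qquad
\varphi^t=ds\wedge\omega^t+\Re\Omega,\qquad
\psi^t=\tfrac12(\omega^t)^2-ds\wedge\Im\Omega .
\]
Extend $\varphi^t$ and $\psi^t$ over $X$ by the flat forms. They are closed, and $\varphi^t$ is
a $G_2$-structure for small $t$. In its metric, $\chi^t=\varphi^t-*\psi^t$ satisfies
$d^*\chi^t=d^*\varphi^t$. It is supported over the fixed annuli where $d\kappa\neq0$, and is
$O(t^6)$ in $C^1$. Hence
\begin{gather*}
\|\chi^t\|_{L^2}\leq At^4,\qquad\|\chi^t\|_{C^0}\leq At^{1/2},\qquad
\|d^*\chi^t\|_{L^{14}}\leq A,\\
{\rm inj}\geq t/A,\qquad|{\rm Rm}|\leq At^{-2}
\end{gather*}
for a constant $A$. Under these conditions, \cite[Theorem 11.6.1]{Joyce} provides for small $t$
a torsion-free $G_2$-structure $\varphi$ with $\|\varphi-\varphi^t\|_{C^0}=O(t^{1/2})$. Its
holonomy is $G_2$ because $\pi_1(X)$ is finite \cite[Proposition 10.2.2]{Joyce}.

The structure $\varphi$ is the limit of an iteration which is uniquely determined by
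$(\varphi^t,\chi^t)$. This iteration commutes with diffeomorphisms and with changing the sign
of both forms. By \eqref{eq:iota}, $\iota^*(\varphi^t,\chi^t)=(-\varphi^t,-\chi^t)$. Therefore
$\iota^*\varphi=-\varphi$, as in the examples of \cite[Section 12.6]{Joyce}.

Now consider the circle through the origin, where $\iota(s,z)=(-s,-z)$. The map $z\mapsto-z$
fixes the zero section of $K_{\CP^2}$ and acts by $-1$ on the fibres. So $C=\{0\}\times\CP^2$
is a component of the fixed set of $\iota$. Its coassociative orientation is the complex one,
since $*\varphi$ is close to $\psi^t$.

Let $c_1(L)$ be dual to the exceptional $\CP^2$-bundle over this circle. The normal bundle of
this submanifold is a complex line bundle on which $\iota$ acts complex linearly, so
$\iota^*c_1(L)=c_1(L)$. Moreover $L|_C=K_{\CP^2}$, so $\int_Cc_1(L)^2=9$.
Proposition \ref{prop:free} applies with $r_0^4=18\pi^2/\Vol_\varphi(C)$.
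\end{proof}

\begin{remark}
The conclusion holds on an open subset of the moduli space of holonomy $G_2$ metrics on $X$.
Let $D$ be the union of the five exceptional $\CP^2$-bundles. Then $\iota^*=-1$ on
$H^3(X,D;\R)\cong H^3(T^7,\R)^\Gamma$ and on $H^3(D,\R)$, and hence on $H^3(X,\R)$. By the
proof of \cite[Theorem 10.4.4]{Joyce}, each torsion-free structure near $\varphi$ is isotopic
to one in a slice determined by $\varphi$, and within this slice it is determined by its
cohomology class. The map $-\iota^*$ preserves the slice and the classes, so it fixes all these
structures.

The manifold $X$ has $(b^2,b^3)=(8,7)$. This pair occurs among Joyce's examples, and we do not
claim that $X$ itself is new.
\end{remark}

\section{Failure of compactness} \label{sec:cpt}

\subsection{Paths of $G_2$-structures}
A change in the parity of the count cannot be explained by a compact cobordism. This gives the
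following theorem, in which the path need not respect any symmetry.

\begin{theorem} \label{thm:noncpt}
Let $(X,\varphi,L,r_0)$ be as in Theorem \ref{thm:barely} or Theorem \ref{thm:G2}. Let $R$ be
sufficiently large and $r\leq r_0$. Let $\{\varphi(t)\}_{t\in[0,1]}$ be any smooth path of
coclosed $G_2$-structures from $\varphi_R$ to $\varphi_r$. Then there are $t_n\in[0,1]$ and dDT
connections $\n_n$ on $L$ with respect to $\varphi(t_n)$ such that
$\|F_{\n_n}\|_{C^1}\to\infty$.
\end{theorem}

\begin{proof}
Let $\psi(t)$ be the 4-form of $\varphi(t)$, and define $\cF:[0,1]\times\cB\to\cB'$ by
$\cF(t,\cdot)=\cF_{\psi(t)}$ as in \eqref{eq:F}. Suppose that the curvatures are bounded in
$C^1$. Schauder estimates for $d+d^*$ then show that $Z=\cF^{-1}(0)$ is compact.

We can therefore choose a finite dimensional subspace $V\subset\cB'$ which, together with the
image of the linearization of $\cF_{\psi(t)}$, spans $\cB'$ at every point of $Z$. The index is
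zero. Hence a neighbourhood $M$ of $Z$ in $\cF^{-1}(V)$ is a manifold of dimension $\dim V+1$,
with boundary $M_0\sqcup M_1$ lying over $t=0,1$. The map $\cF:M\to V$ has compact zero set.
On $M_0$ it has exactly one zero, which is transverse.

In the case of Theorem \ref{thm:barely} there are no zeros on $M_1$. In the case of
Theorem \ref{thm:G2} we have $\iota^*H=H$, and $\cF_{\psi(1)}$ is equivariant for the
involutions
\[
(a,f)\mapsto(\iota^*a,-\iota^*f)\ \text{ on }\cB,\qquad
(b,h)\mapsto(-\iota^*b,\iota^*h)\ \text{ on }\cB' .
\]
Take $V$ invariant. The involution is free on $Z\cap M_1$, so after shrinking $M$ it acts
freely on $M_1$. Then $\cF|_{M_1}$ is a section of a vector bundle over $M_1/\Z_2$. Perturbing
this section, we make $\cF|_{M_1}$ transverse to zero with an even number of zeros.

In either case, we extend to a compactly supported perturbation of $\cF|_M$ which is transverse
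to zero and unchanged on $M_0$. Its zero set is a compact 1-manifold with an odd number of
boundary points. This is a contradiction.
\end{proof}

The theorem applies in particular to the path of torsion-free structures $\varphi_\rho$,
$r\leq\rho\leq R$. By \eqref{eq:hodge} and Proposition \ref{prop:large} (1), every dDT
connection on this path has mirror volume
$\rho^7\Vol_\varphi(X)+\frac12\rho^3\|H\|_{L^2}^2$. So the degeneration takes place at finite
radius and with bounded mirror volume.

\subsection{$\varepsilon$-regularity}
Kawai \cite{Kmon} proved monotonicity formulas for $\int(v(E_\n)-1)\vol$ and identified
$\varepsilon$-regularity as the next step towards a compactness theorem of Yang--Mills type.
We show that smallness of this integral gives no interior curvature bound. The construction
uses the observation of Jacob and Yau \cite{JY} that the dHYM equation on a complex surface is
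a Monge--Amp\`ere equation.

\begin{theorem} \label{thm:eps}
For any $\varepsilon,K>0$, there is a smooth almost calibrated dDT connection $\n$ on the closed
unit ball of $\R^7$ such that
\[
\int_{B_1}(v(E_\n)-1)\,\vol<\varepsilon,\qquad\sup_{B_{1/2}}|F_\n|>K .
\]
\end{theorem}

\begin{proof}
Put $z=(x_4+\ii x_5,\,x_6+\ii x_7)$, and let $D_\rho\subset\cx^2$ be the ball of radius $\rho$.
Fix $0<\theta<\pi/4$. Let $u(z)$ be strictly plurisubharmonic with $\det(u_{j\bar k})=1$. Denote
the eigenvalues of $(u_{j\bar k})$ by $\mu^{\pm1}$ and its trace by $T\geq2$. The exact form
\[
E=-\tan\theta\,e^{23}
+\frac{\ii}{2\sin\theta}\,\partial\bar\partial\left(u-\cos\theta\,|z|^2\right)
\]
is conjugate at each point under ${\rm SU}(2)\subset G_2$ to the form \eqref{eq:diag} with
$\lambda_1=-\tan\theta$ and $\lambda_{2},\lambda_3=(\mu^{\pm1}-\cos\theta)/\sin\theta$. We
compute
\[
\prod_{j=1}^3(1+\ii\lambda_j)=\frac{T-2\cos\theta}{\sin^2\theta\cos\theta}>0 .
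\]
By Lemma \ref{lem:normal} and \eqref{eq:phase}, $E$ is an almost calibrated solution of
\eqref{eq:G2}, and
\begin{equation} \label{eq:vT}
v(E)-1=\frac{T-2}{\sin^2\theta\cos\theta}+O(\theta^2),
\end{equation}
where the last term depends only on $\theta$.

For $0<\delta<1$, the function $g=\theta^3\log\big((|z_1|^2+\delta)/5\big)$ is smooth,
plurisubharmonic and negative on $\overline{D_2}$. By \cite{CKNS}, the Dirichlet problem
\[
\det(u_{j\bar k})=1\ \text{ in }D_2,\qquad u=|z|^2+g\ \text{ on }\partial D_2
\]
has a smooth strictly plurisubharmonic solution. Put $w=u-|z|^2$. Since $|z|^2+g$ is a
subsolution, $w\geq g$. Since $\Delta w=4(T-2)\geq0$, we also have $w\leq0$. Hence
$\|w\|_{L^1(D_2)}\leq C\theta^3$, where $C$ denotes constants independent of $\theta$ and
$\delta$. Testing $\Delta w$ against a cutoff function gives $\int_{D_1}(T-2)\leq C\theta^3$.
By \eqref{eq:vT},
\[
\int_{B_1}(v(E)-1)\,\vol\leq C\theta .
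\]

Fix $\theta$ so that $C\theta<\varepsilon$. The maximum principle on the disc $\{z_1=0\}$ gives
$w(0)=u(0)\leq4+\theta^3\log(\delta/5)$, which tends to $-\infty$ as $\delta\to0$. On the other
hand,
\[
|w(0)|\leq C\Big(\|w\|_{L^1(D_2)}+\sup_{D_{1/2}}\Delta w\Big).
\]
Thus $\sup_{D_{1/2}}T\to\infty$ as $\delta\to0$, and so $\sup_{B_{1/2}}|E|\to\infty$.
\end{proof}

\appendix
\section{Pointwise computations} \label{app}

On $\R^7$ with coframe $e^1,\dots,e^7$ and on $\R^8$ with coframe $e^0,\dots,e^7$, we use
\begin{align*}
\varphi&=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356},\\
\psi&=e^{4567}+e^{2367}+e^{2345}+e^{1357}-e^{1346}-e^{1256}-e^{1247},
\end{align*}
and $\Phi=e^0\wedge\varphi+\psi$. Let $G$ be $G_2$ or $\Sp$, and keep the notation
$\Xi,\fg,m,q$ of \eqref{eq:q}. In this appendix, a \emph{solution} is a constant 2-form
satisfying \eqref{eq:G2} or \eqref{eq:Spin7}. Put $\omega_j=e^{2j}\wedge e^{2j+1}$ and consider
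\begin{equation} \label{eq:diag}
E=\lambda_0\omega_0+\lambda_1\omega_1+\lambda_2\omega_2+\lambda_3\omega_3,
\end{equation}
where $\lambda_0=0$ in the $G_2$ case. Let $\sigma_k$ be the $k$-th elementary symmetric
polynomial in the $\lambda_j$. Then $q(E)=-2\sigma_2$ and $*E^4=24\sigma_4$.

Statements close to the next lemma appear in \cite{KYdef,KYfm,Kmon}. We include a proof that
covers both groups.

\begin{lemma} \label{lem:normal}
\leavevmode
\begin{enumerate}
\item A 2-form is a solution if and only if it is $G$-conjugate to a form \eqref{eq:diag} with
$\sigma_1=\sigma_3$.
\item For $E$ near $0$, the first equation of \eqref{eq:Spin7} implies the second.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $\Lambda^2$ with $\mathfrak{so}(n)$, acting on forms by derivations. This action is
trivial in top degree. So for $B\in\mathfrak{so}(n)$,
\[
*\left((B\cdot\Xi)\wedge E^2\right)=-2\langle[B,E],\,mE_7-E_\fg\rangle
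=2(m+1)\langle B,[E_7,E_\fg]\rangle .
\]
The forms $B\cdot\Phi$ make up the space $\Lambda^4_7$ of self-dual forms. Hence
$\pi^4_7(E^2)=0$ is equivalent to $[E_7,E_\fg]=0$.

The forms $B\cdot\varphi$ are the forms $i(u)\psi$. Since $\psi\wedge E^2=E^4=0$ on $\R^7$,
equation \eqref{eq:G2} gives
\[
i(u)\psi\wedge E^2=-2\psi\wedge E\wedge i(u)E=-\tfrac13E^3\wedge i(u)E=0 .
\]
Thus solutions satisfy $[E_7,E_\fg]=0$ in the $G_2$ case as well.

The group $G$ is transitive on the spheres of $\Lambda^2_7$, and the stabilizer of
$\omega=\sum\omega_j\in\Lambda^2_7$ is ${\rm SU}(3)$ or ${\rm SU}(4)$. If $E_7\neq0$, we may
assume that $E_7\in\R\omega$. Then $E_\fg$ lies in the Lie algebra of the stabilizer and can be
diagonalized by it. If $E_7=0$, we use that the diagonal torus of the stabilizer is a maximal
torus of $G$. Finally, for \eqref{eq:diag} we have $[E_7,E_\fg]=0$ and
\[
E\wedge\psi-\tfrac16E^3=(\sigma_1-\sigma_3)e^{234567},\qquad
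\pi^2_7\left(E-\tfrac16*E^3\right)=\tfrac14(\sigma_1-\sigma_3)\omega
\]
in the respective cases. This proves (1).

Near $0$, the implicit function theorem writes the first equation of \eqref{eq:Spin7} as
$E_7=h(E_\fg)$ with $h$ equivariant. Since $\exp(tE_\fg)$ fixes $E_\fg$, it fixes $E_7$. Hence
$[E_7,E_\fg]=0$, which proves (2).
\end{proof}

For a solution, put $\theta_j=\arctan\lambda_j$ and $\Theta=\sum\theta_j$. Then
\begin{equation} \label{eq:phase}
v(E)e^{\ii\Theta}=\prod_j(1+\ii\lambda_j)=1-\sigma_2+\sigma_4 .
\end{equation}
So $\Theta\in\{0,\pm\pi\}$, and the solution is almost calibrated exactly when $\Theta=0$.

\begin{lemma} \label{lem:ineq}
Let $E\neq0$ be a solution and put $\ell=\max|\lambda_j|$.
\begin{enumerate}
\item If $\Theta=\pm\pi$, then $\sigma_2>0$.
\item If $\Theta=0$, then $-\sigma_2\geq\frac12\ell\arctan\ell$ and $9\sigma_4>\sigma_2$.
\item In all cases, $\frac12|E^2|\leq\sum_{j<k}|\lambda_j\lambda_k|\leq3|\sigma_2|$.
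\end{enumerate}
\end{lemma}

\begin{proof}
We may permute the $\lambda_j$ and change all their signs at once. The elementary symmetric
polynomials $p_1,p_2,p_3$ of three nonnegative numbers satisfy
\[
3p_2\leq p_1^2,\qquad 9p_3\leq p_1p_2,\qquad 3p_1p_3\leq p_2^2 .
\]
We also use that $\tan$ is superadditive on $[0,\pi/2)$. There are three cases.

Suppose first that $\Theta=\pi$. If all $\lambda_j\geq0$, then at least three are positive and
the claims are clear. Otherwise let $\lambda_0<0$. Then
\[
\sum_{j=1}^3\left(\frac\pi2-\theta_j\right)=\frac\pi2-|\theta_0| .
\]
So $\lambda_1,\lambda_2,\lambda_3>0$, and $1/|\lambda_0|\geq\sum_{j\geq1}1/\lambda_j=p_2/p_3$
with $p_k=p_k(\lambda_1,\lambda_2,\lambda_3)$. Hence $|\lambda_0|p_1\leq p_2/3$. Since
$\sigma_2=p_2-|\lambda_0|p_1$, we obtain (1) and (3).

Next suppose that $\Theta=0$ and $\lambda_0>0\geq\lambda_1,\lambda_2,\lambda_3$. Put
$p_k=p_k(|\lambda_1|,|\lambda_2|,|\lambda_3|)$. The number
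$\prod_{j\geq1}(1+\ii|\lambda_j|)$ has argument $\theta_0=\sum_{j\geq1}|\theta_j|<\pi/2$.
Therefore
\[
\ell=\lambda_0\geq p_1\geq\arctan\ell,\qquad p_2<1,\qquad\ell(1-p_2)=p_1-p_3 .
\]
Now $-\sigma_2=\ell p_1-p_2$ and $p_2\leq\ell p_1/3$. This gives (3) and the first part of (2).
Since $p_3\leq p_1/9$, we also have
\begin{align*}
9\sigma_4-\sigma_2&=\ell(p_1-9p_3)-p_2\geq\ell p_1(1-p_2)-p_2\\
&=p_1(p_1-p_3)-p_2\geq\tfrac59p_1^2>0 .
\end{align*}

Finally suppose that $\Theta=0$ and $\lambda_0,\lambda_1>0>\lambda_2,\lambda_3$. Put
$a=\lambda_0+\lambda_1$, $b=|\lambda_2|+|\lambda_3|$ and
$\phi=\theta_0+\theta_1=|\theta_2|+|\theta_3|$. Convexity of $\tan$ and $\cot$ on $(0,\pi/2)$
gives
\[
a,\ b\geq2\tan\frac\phi2,\qquad
\frac a{\lambda_0\lambda_1},\ \frac b{\lambda_2\lambda_3}\geq2\cot\frac\phi2 .
\]
So $\lambda_0\lambda_1$ and $\lambda_2\lambda_3$ are at most $ab/4$, and
$-\sigma_2=ab-\lambda_0\lambda_1-\lambda_2\lambda_3\geq ab/2$. This gives (3). It also gives
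(2), because $\max(a,b)\geq\ell$, $\min(a,b)\geq\phi\geq\arctan\ell$ and $\sigma_4>0$.
\end{proof}

\begin{lemma} \label{lem:mono}
There is $\varepsilon>0$ such that $q(E-E')>0$ for all almost calibrated solutions $E\neq E'$
with $|E'|\leq\varepsilon$.
\end{lemma}

\begin{proof}
Both equations express $E_7$ as a homogeneous cubic in $E$. So there is $\delta>0$ such that
$|(E-E')_7|\leq\frac14|E-E'|$ whenever $|E|,|E'|\leq\delta$. In that case $q(E-E')>0$ by
\eqref{eq:q}.

If $|E|\geq\delta$, Lemma \ref{lem:ineq} (2) gives $q(E)\geq\kappa|E|$ with
$\kappa=\frac12\arctan(\delta/2)$. It also gives $q(E')\geq0$. Hence
$q(E-E')\geq(\kappa-6|E'|)|E|$, and any $\varepsilon<\min(\delta,\kappa/6)$ will do.
\end{proof}

\begin{lemma} \label{lem:G2}
Let $E$ solve \eqref{eq:G2}, put $\psi_E=\psi-\frac12E^2$, and let $u$ be a unit vector.
\begin{enumerate}
\item If 1-forms $\xi,b$ satisfy $\xi\wedge b\wedge\psi_E=0$, then $\xi\wedge b=0$.
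\item If $E$ is almost calibrated, then
$*\big((\varphi-u^\flat\wedge i(u)\varphi)\wedge E^2\big)\leq0$, with equality if and only if
$i(u)E=0$.
\item If $E$ is almost calibrated and $i(u)E=0$, then $\psi_E$ is positive on every
coassociative plane orthogonal to $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $E$ in the form \eqref{eq:diag}. For $\{j,k,l\}=\{1,2,3\}$, put
\[
a_j=1-\lambda_k\lambda_l=\frac{\cos(\Theta-\theta_j)}{\cos\theta_k\cos\theta_l} .
\]
These three numbers are positive if $\Theta=0$ and negative otherwise. We have
\begin{equation} \label{eq:psiE}
\psi_E=\sum_{j=1}^3a_j\,\omega_k\wedge\omega_l+e^{1357}-e^{1346}-e^{1256}-e^{1247}.
\end{equation}

(1) By \eqref{eq:psiE}, one of $\pm\psi_E$ is the pullback of $\psi$ by an invertible diagonal
map. So it suffices to treat $\psi$. If $A=\xi\wedge b$ satisfies $A\wedge\psi=0$, then
$A\in\fg_2$. Since $A^2=0$, we get $|A|^2=q(A)=0$.

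(2) Put $n_j=u_{2j}^2+u_{2j+1}^2$. The coefficient of $e^1\wedge\omega_j$ in
$\varphi-u^\flat\wedge i(u)\varphi$ is $1-u_1^2-n_j=n_k+n_l$. The equation $\sigma_1=\sigma_3$
says that $\lambda_k+\lambda_l=-a_j\lambda_j$. Hence
\[
\tfrac12*\big((\varphi-u^\flat\wedge i(u)\varphi)\wedge E^2\big)
=\sum_jn_j\lambda_j(\lambda_k+\lambda_l)=-\sum_ja_jn_j\lambda_j^2 .
\]
The claim follows, since $|i(u)E|^2=\sum_jn_j\lambda_j^2$.

(3) Write $E_7=i(w)\varphi$. Then $3*w^\flat=E\wedge\psi=\frac16E^3$ is annihilated by $i(u)$,
so $w\in\R u$. It follows that $E_\fg$ annihilates $u$. We can therefore bring $E$ into the form
\eqref{eq:diag} with $u=e_1$.

A coassociative plane $P\subset e_1^\perp$ is calibrated by
$\frac12(\omega_1+\omega_2+\omega_3)^2$, and so is a complex plane. The three forms
$\omega_k\wedge\omega_l$ are nonnegative on $P$, and their sum is its volume form. Since all
$a_j>0$, \eqref{eq:psiE} gives $\psi_E|_P>0$.
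\end{proof}

\end{document}
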